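\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Chains of Kernels and Semilocal Endomorphism Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be a ring with Jacobson radical $J(E)$. One calls $E$
\emph{semilocal} when $E/J(E)$ is semisimple artinian or, equivalently,
left artinian. In that case $E/J(E)$ has the same finite length on the two
sides, and we write $\codim(E)$ for this length. A ring morphism is
\emph{local} when it sends non-invertible elements to non-invertible
elements.

Facchini and Herbera proved that if $R$ is semilocal and $M$ is a finitely
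presented $R$-module, then $\End(M)$ is semilocal \cite[Theorem~3.3]{FH}.
The purpose of this note is to give a short proof of their theorem from
textbook facts alone. It consists of Lemma~\ref{chain} and
Theorem~\ref{main}, and it also bounds $\codim(\End(M))$ in terms of $M$.

The earlier arguments known to us have two parts: a reduction, and the
theorem of Camps and Dicks that a ring with a local morphism into a
semilocal ring is semilocal \cite{CD}. The reduction in \cite{FH} takes four
steps. A local morphism is constructed for modules with a free cover, and a
suitable finitely presented summand is then added to $M$ to reach that case.
A quicker reduction is implicit in work of First \cite[\S\,3]{Fi}, who
writes $\End(M)$ as a quotient of a subring of $M_m(R)\times M_n(R)$ whose
inclusion is local; see also \cite[\S\,4]{CEF}. The shortest proof we know
of the Camps--Dicks theorem is the one in \cite{CD2}, which uses ideas of
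Camillo and Nielsen \cite{CN} and is reproduced in \cite[Theorem~1]{H}. It
decomposes the kernel of $x-xyx$ as a direct sum, chooses an element with
extremal kernel outside a given maximal right ideal, builds from it a
complement of that ideal modulo the radical, and finishes with an argument
on the socle.

We shorten both parts. In Section~\ref{chains} we turn a chain of left
ideals above $J(E)$ directly into an equally long chain of kernels. This
needs no decomposition, extremal choice, complement or socle, and it gives
semilocality and the numerical bound at once. The statement obtained is a
form of the Camps--Dicks theorem, and the substitution $u\mapsto u(1-zu)$ in
its proof is due to Camps and Dicks. Lomp iterates the same substitution
inside one fixed left ideal in order to find a weak supplement
\cite[Theorem~3.5]{L}. The change made here is to let the left ideal grow at
every step.

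In Section~\ref{fp} we apply this to the ring $\End(M)$ itself, acting on
the direct sum of $M/MJ(R)$ and $\Tor_1^R(M,R/J(R))$. When $M$ has a free
cover, this is the action used in Step~1 of the proof in \cite{FH}. Written
with $\Tor$, it makes sense for every $M$, so that neither an auxiliary
module nor an auxiliary ring is required. Section~\ref{cat} is not needed
for the main theorem. It shows that the same chain of kernels also proves
the results of \cite{FH} on finitely copresented objects and on objects with
a projective cover.

All rings, ring morphisms and modules are unital, and $\ell(X)$ denotes the
composition length of a module $X$.

\section{Chains of left ideals}\label{chains}

Recall that an element $a$ of a ring $E$ lies in $J(E)$ if and only if
$1-ya$ is invertible for all $y\in E$. Given a bimodule ${}_EV_R$ and
$a\in E$, we write $\ker a$ for the $R$-submodule $\{\,v\in V\mid av=0\,\}$.

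\begin{Lemma}\label{chain}
Let ${}_EV_R$ be a bimodule with $V_R$ of finite length. Assume that every
$a\in E$ with $\ker a=0$ is invertible in $E$. Then $E$ is semilocal and
$\codim(E)\le\ell(V_R)$.
\end{Lemma}

\begin{Proof}
Let $J(E)=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_k$ be left ideals of
$E$. We must show that $k\le\ell(V_R)$, so it suffices to find elements
$u_i\in 1+L_i$ with
\[
\ker u_0\subsetneq\ker u_1\subsetneq\dots\subsetneq\ker u_k .
\]

Take $u_0=1$, and suppose that $u=u_i$ has been found for some $i<k$. Pick
$x\in L_{i+1}\setminus L_i$. As $xu\in x+L_i$, the element $xu$ lies in
$L_{i+1}$ but not in $J(E)$. Thus $1-yxu$ is not invertible for some
$y\in E$, and by hypothesis $yxuv=v$ for some nonzero $v\in V$. Put
\[
u_{i+1}=u-uyxu\in 1+L_{i+1}.
\]
Then $u_{i+1}$ annihilates both $\ker u$ and $v$, whereas $v\notin\ker u$
because $yxuv\ne0$.
\end{Proof}

\section{Finitely presented modules}\label{fp}

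Besides Nakayama's Lemma and the exact sequence of $\Tor$, we use two
standard facts. An injective endomorphism of a module of finite length is
bijective, and an epimorphism from a finitely generated module onto a
finitely presented module has a finitely generated kernel.

\begin{Th}\label{main}
Let $R$ be a semilocal ring, $J=J(R)$, and $M$ a finitely presented right
$R$-module. Then $\End(M)$ is semilocal, and
\[
\codim(\End(M))\le\ell(M/MJ)+\ell\bigl(\Tor_1^R(M,R/J)\bigr).
\]
\end{Th}

\begin{Proof}
By functoriality, $\End(M)$ acts on each summand of the right $R$-module
\[
V=M/MJ\oplus\Tor_1^R(M,R/J).
\]
Write $M=F/K$ with $F$ free and with $F$ and $K$ finitely generated. Then
$\Tor_1^R(M,R/J)$ embeds in $K/KJ$. As $M/MJ$ and $K/KJ$ are finitely
generated over the semisimple artinian ring $R/J$, the module $V$ has finite
length. By Lemma~\ref{chain}, it remains to check that every $f\in\End(M)$
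acting injectively on $V$ is an automorphism.

Such an $f$ acts bijectively on both summands of $V$. By Nakayama's Lemma
$f$ is onto, and so its kernel $N\subseteq M$ is finitely generated. From
$0\to N\to M\xrightarrow{f}M\to0$ we get the exact sequence
\[
\Tor_1^R(M,R/J)\xrightarrow{f}\Tor_1^R(M,R/J)\to N/NJ\to
M/MJ\xrightarrow{f}M/MJ.
\]
The first and last maps are bijective, so $N/NJ=0$. Nakayama's Lemma gives
$N=0$.
\end{Proof}

The same proof applies to left modules. The bound is attained when $M$ is
free.

\begin{Remark}\label{notor}
{\rm If the bound is not wanted, $\Tor$ can be avoided by lifting
endomorphisms to $F$, as in \cite[\S\,3]{Fi}. The ring
$T=\{\,t\in\End(F)\mid t(K)\subseteq K\,\}$ acts on the module of finite
length $F/FJ\oplus K/KJ$. If $t\in T$ acts injectively, then it acts
bijectively, so $t(F)=F$ and $t(K)=K$ by Nakayama's Lemma. Choose
$s\in\End(F)$ with $ts=1$. Then $s$ is bijective on $F/FJ$, hence onto, so
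$s=t^{-1}$ and $s(K)=K$. Thus $t$ is invertible in $T$, and $T$ is semilocal
by Lemma~\ref{chain}. Since $F$ is projective, $T$ maps onto $\End(M)$. A
surjective ring morphism sends the radical into the radical, so
$\End(M)/J(\End(M))$ is a quotient of $T/J(T)$ and is semisimple artinian.}
\end{Remark}

\section{Injective copresentations and projective covers}\label{cat}

Throughout this section $\mathcal C$ is an abelian category. The
\emph{Goldie dimension} $\dim(V)$ of an object $V$ is the supremum of the
integers $k$ such that $V$ contains a direct sum of $k$ nonzero subobjects.
It is additive on finite direct sums and unchanged by essential extensions.
These are properties of modular lattices, for which we refer to
\cite[\S\S\,2.6--2.8]{F}. The \emph{dual Goldie dimension} $\codim(V)$ is
the Goldie dimension of $V$ in the opposite category.

\begin{Lemma}\label{goldie}
Let $V$ be an object of $\mathcal C$ of finite Goldie dimension, and let
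$E\to\End_{\mathcal C}(V)$ be a ring morphism. Assume that every element of
$E$ acting on $V$ as a monomorphism is invertible in $E$. Then $E$ is
semilocal and $\codim(E)\le\dim(V)$.
\end{Lemma}

\begin{Proof}
Construct $u_0,\dots,u_k$ as in Lemma~\ref{chain}. At the step from $u_i$ to
$u_{i+1}$, the subobject $W_{i+1}=\ker(1-yxu_i)$ is nonzero by hypothesis.
It meets $\ker u_i$ in zero, because $1-yxu_i$ is the identity on
$\ker u_i$. Both subobjects lie in $\ker u_{i+1}$. Hence $V$ contains
$W_1\oplus\dots\oplus W_k$, and $k\le\dim(V)$.
\end{Proof}

\begin{Th}\label{objects}
Let $A$ be an object of $\mathcal C$.

\noindent\emph{(1)} Let $0\to A\to Q\to B\to0$ be exact, with $Q$ injective
and with $\dim(Q)$ and $\dim(B)$ finite. Then $\End_{\mathcal C}(A)$ is
semilocal and $\codim(\End_{\mathcal C}(A))\le\dim(Q)+\dim(B)$.

\noindent\emph{(2)} Let $0\to K\to P\to A\to0$ be exact, with $P$ projective
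and with $\codim(P)$ and $\codim(K)$ finite. Then $\End_{\mathcal C}(A)$ is
semilocal and $\codim(\End_{\mathcal C}(A))\le\codim(P)+\codim(K)$.
\end{Th}

\begin{Proof}
(1) Let $T$ be the ring of all endomorphisms $t$ of $Q$ with
$t(A)\subseteq A$. It acts on $Q\oplus B$. Suppose that $t\in T$ acts as a
monomorphism. Then $Q=t(Q)\oplus C$ with $t(Q)\cong Q$, and comparing Goldie
dimensions gives $C=0$. So $t$ is an automorphism of $Q$. Its kernel on $B$
is $t^{-1}(A)/A$, whence $t^{-1}(A)=A$ and $t^{-1}\in T$. By
Lemma~\ref{goldie}, $T$ is semilocal with $\codim(T)\le\dim(Q)+\dim(B)$. As
$Q$ is injective, $T$ maps onto $\End_{\mathcal C}(A)$. Both conclusions
pass to this quotient, as in Remark~\ref{notor}.

(2) Apply (1) in the opposite category.
\end{Proof}

Suppose now that $\mathcal C$ is a Grothendieck category. If $A$ is finitely
copresented, that is, if it has a sequence as in (1), then $Q$ can be
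replaced by an injective envelope of $A$ contained in it. In that case
$\dim(Q)=\dim(A)$, and we obtain \cite[Theorem~5.4]{FH}. If $P\to A$ is a
projective cover, then $\codim(P)=\codim(A)$, and (2) gives
\cite[Theorem~7.3]{FH}.

\end{document}
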